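\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Case}[1]{\par\medskip{\it Case #1.}}
\newcommand{\Step}[1]{\par\medskip Step #1.}

\title{Four-dimensional purely monomial actions over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite subgroup $G$ of $GL_4(\Z)$ act on $k(x_1,x_2,x_3,x_4)$ by purely monomial $k$-automorphisms. Hoshi, Kang and Kitayama proved that the fixed field is $k$-rational when the action is decomposable. We decide its rationality for all $710$ conjugacy classes and for every field $k$ of characteristic zero. For $703$ classes the fixed field is rational already over $\Q$. For five classes it is never rational, by a Brauer group obstruction of Hoshi, Kang and Yamasaki. For the last two, $C_8$ and $C_3\rtimes C_8$, it is rational if and only if one of $-1$, $2$, $-2$ is a square in $k$.
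\end{abstract}

\section{Introduction}

A finitely generated extension of a field $k$ is \emph{$k$-rational} if it is purely transcendental over $k$. For infinite $k$, it is \emph{retract $k$-rational} if it is the function field of a retract of an open subset of an affine space \cite{Sa,Ka}. The second property is weaker than the first. It is preserved by extension of the base field, and it is not affected by adjoining or removing indeterminates.

Let $G$ be a finite subgroup of $GL_n(\Z)$ and $M=\Z^n$. Then $G$ acts on the quotient field $k(M)=k(x_1,\dots,x_n)$ of the group algebra $k[M]$; such an action is \emph{purely monomial}. An action which sends each $x_j$ to a constant multiple of a Laurent monomial is \emph{monomial}. We study the following problem.

\medskip\noindent{\bf Question.} For which $k$ and which $G\subset GL_4(\Z)$ is $k(M)^G$ rational over $k$?

\medskip
We first record what is known in lower dimension and for decomposable lattices.

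\begin{theorem}\label{low}
{\rm(1) (Hajja \cite{Ha})} Every monomial action of a finite group on $k(x_1,x_2)$ has a $k$-rational fixed field.

{\rm(2) (Hajja, Kang, Hoshi, Rikuna \cite{HK1,HK2,HR})} So has every purely monomial action on $k(x_1,x_2,x_3)$.

{\rm(3) (Hoshi, Kitayama, Yamasaki \cite{HKiY})} If ${\rm char}\,k\ne2$, so has every monomial action of a finite group $G\subset GL_3(\Z)$ which is neither a $2$-group nor the alternating group of degree $4$.
\end{theorem}

\begin{theorem}[Hoshi, Kang, Kitayama \cite{HKK}]\label{dec}
If $M$ is a decomposable $G$-lattice of rank $4$, then $k(M)^G$ is $k$-rational.
\end{theorem}

This covers $415$ of the $710$ conjugacy classes of finite subgroups of $GL_4(\Z)$ listed in \cite{BBNWZ}. Some indecomposable lattices behave differently.

\begin{theorem}[Hoshi, Kang, Yamasaki \cite{HKaY}]\label{five}
Let $k$ be algebraically closed of characteristic $0$. The unramified Brauer group of $k(M)^G$ is non-zero for exactly five classes $G\subset GL_4(\Z)$. They have orders $8,8,16,24,48$ and GAP IDs
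\[
(4,12,4,12),\quad(4,32,1,2),\quad(4,32,3,2),\quad(4,33,3,1),\quad(4,33,6,1).
\]
For these classes $k(M)^G$ is not retract $k$-rational.
\end{theorem}

Whether the remaining fields are rational is left open in \cite{HKaY}. The linear analogue of our question has a complete answer over $\Q$.

\begin{theorem}[Kitayama, Yamasaki, Kang, Zhou \cite{KY,KZ}]\label{lin}
Let a finite group $G\subset GL_4(\Q)$ act linearly on $\Q(y_1,\dots,y_4)$. The fixed field is $\Q$-rational unless $G\simeq C_8$ or $C_3\rtimes C_8$.
\end{theorem}

Write $k_8$ for the subfield of $k(y_1,\dots,y_4)$ fixed by $y_1\mapsto y_2\mapsto y_3\mapsto y_4\mapsto-y_1$. Our main result is as follows.

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $0$ and $G$ a finite subgroup of $GL_4(\Z)$.

{\rm(1)} If $G$ belongs to one of the five classes of Theorem \ref{five}, then $k(M)^G$ is not retract $k$-rational.

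{\rm(2)} If $G\simeq C_8$ or $C_3\rtimes C_8$, then $k(M)^G\simeq k_8$. This field is $k$-rational if one of $-1,2,-2$ is a square in $k$, and is not retract $k$-rational otherwise.

{\rm(3)} In all other cases $k(M)^G$ is $k$-rational.
\end{theorem}

Each group in (2) accounts for one class in \cite{BBNWZ}, so exactly $703$ classes are rational over $\Q$. For every $k$ of characteristic $0$, rationality and retract rationality are equivalent for these fields. The negative assertions rest on known obstructions; the work lies in (3) and in the isomorphism in (2). We do not treat positive characteristic, which Theorem \ref{dec} allows.

No machine computation is used beyond the results quoted. The hard case is that of the subgroups of the Weyl group $W(F_4)$. For these we identify the torus modulo inversion with a quotient of a product of four conics (Lemma \ref{model}). We then use twisted cubics to reduce a family of subgroups, including $C_3\rtimes C_8$, to linear actions over $\Q$ (Theorem \ref{cubic}).

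Section 2 collects general lemmas. Section 3 lists the maximal finite subgroups of $GL_4(\Z)$ and treats all but $W(F_4)$. Sections 4--6 concern $W(F_4)$, and Theorem \ref{main} is proved in Section 7. Section 8 gives an application in rank $5$.

\medskip
{\bf Standing notations.} Unless stated otherwise the base field is $\Q$. We write $Y/G$ for any variety with function field $\Q(Y)^G$, and $\sim$ for birational equivalence. The groups $C_n$, $D_n$, $S_n$, $\mathfrak A_n$ are cyclic, dihedral (of order $2n$), symmetric and alternating, and $W(B_n)$ is the group of signed permutation matrices. Root lattices are written $\mathsf A_n,\mathsf D_n$. A \emph{reflection} is an involution fixing a hyperplane pointwise. Finally, $\omega$ is a primitive cube root of unity, and $(a,b)$ is the Brauer class of the conic $ax^2+by^2=1$.

\section{Some rationality results}

\begin{lemma}[{\cite[Theorem 3.1]{AHK}, \cite[Theorem 1]{HK3}}]\label{aff}
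Let a finite group $G$ act on $K(x_1,\dots,x_n)$, preserving the field $K$ and transforming the $x_i$ by affine substitutions over $K$. If $n=1$, or if $G$ is faithful on $K$, then the fixed field is rational over $K^G$.
\end{lemma}

If $G$ is faithful on $K$ and the substitutions are linear, the same holds for the field $K(x_i/x_j)$, by Hilbert's Theorem 90. We also note that for a M\"obius transformation $\gamma$,
\begin{equation}\label{mob}
1/(\gamma t-\gamma b)\ \text{ is an affine function of }\ 1/(t-b),\ \text{ with coefficients in }\Q(b).
\end{equation}

\begin{theorem}[Trepalin \cite{Tr}]\label{tre}
In characteristic $0$, the quotient of a del Pezzo surface of degree at least $5$ with a rational point by a finite group of automorphisms is rational.
\end{theorem}

The removal of reflections in the next lemma is due to Lemire \cite{Le1}.

\begin{lemma}\label{refl}
Let $k$ be a field and $G\subset GL_n(\Z)$ finite. If $M^G\neq0$, or if $G$ contains a reflection, then $k(M)^G\simeq k(M_0)^{H}(t)$ for a subgroup $H$ of $G$ and an $H$-lattice $M_0$ of rank $n-1$.
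\end{lemma}

\begin{proof}
If $M^G\ne0$, let $M_0$ be the kernel of a non-zero invariant linear form on $M$, and apply Lemma \ref{aff}.

Suppose that the reflections of $G$ generate $R\neq1$. Their primitive $(-1)$-eigenvectors in $M$ form a root system, and $G=R\rtimes H$, where $H$ is the stabilizer of a chamber. Let $M_1$ be the projection of $M$ to $(M\otimes\Q)^R$, let $\lambda_i$ be the fundamental weights, and put $\hat M=M_1\oplus\bigoplus\Z\lambda_i\supset M$. By \cite[VI, \S3, Theorem 1]{Bo}, sending $e^{\lambda_i}$ to its $R$-orbit sum defines an isomorphism $k[M_1][e^{\lambda_1},e^{\lambda_2},\dots]\to k[\hat M]^R$. It commutes with $H$. It also respects the grading by the finite group $\hat M/M$, on which $R$ acts trivially. Taking the quotient fields of the parts of degree zero gives $k(M)^H\simeq k(M)^G$. Since $H$ fixes $\sum\lambda_i$, the first case applies.
\end{proof}

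\begin{lemma}\label{sign}
Suppose that $G\times{\rm Gal}(\Q(\omega)/\Q)$ acts on $\Q(\omega)(x_1,\dots,x_4)$, with $G$ trivial on $\Q(\omega)$, and that every element sends each $x_i$ to some $x_j^{\pm1}$. The fixed field is rational unless $G$ acts through $C_8$. For $C_8\subset W(B_4)$ we have $\Q(\Z^4)^{C_8}\simeq\Q_8$.
\end{lemma}

\begin{proof}
The elements $y_i=(1-x_i)/(1+x_i)$ are permuted up to sign. By Galois descent their span comes from a rational representation of $G$. Apply Theorem \ref{lin}, noting that $C_3\rtimes C_8$ does not embed in $W(B_4)$.
\end{proof}

Let $\Theta\subset PGL_2$ be the surface of elements of order $3$. It is open in the smooth quadric ${\rm tr}^2=\det$, which has rational points. If $\gamma\in\Theta$ has fixed points $p,q$ with multipliers $\omega,\omega^2$, its orbits are the zero sets of the cubics in the pencil
\begin{equation}\label{pencil}
\lambda(t-p)^3+\mu(t-q)^3.
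\end{equation}
Three distinct points determine $\gamma:x_1\mapsto x_2\mapsto x_3\mapsto x_1$. Thus $(\PP^1)^3/C_3$ is birational to the variety of pairs consisting of $\gamma$ and a member of its pencil. This proves the following.

\begin{lemma}\label{three}
$\Q(\omega)(x_1,x_2,x_3)^{C_3}=\Q(\omega)(p,q,x_1x_2x_3)$. A transposition of the $x_i$ interchanges $p$ and $q$, and so does the Galois involution. Inverting or scaling all the $x_i$ has the same effect on $p$ and $q$.
\end{lemma}

There are similar pencils of quintics, due to Poncelet and to Mestre \cite{Me}. Plans \cite{Pl} made a related reduction from $\mathfrak A_n$ to $\mathfrak A_{n-1}$ in Noether's problem.

\begin{lemma}\label{quint}
Let $S_5\times C_2$ act on $(\PP^1)^5$ by permutations and simultaneous inversion, and let $T=\{x_1\cdots x_5=1\}$. Let $G$ be a subgroup containing $H=D_5$ or $\mathfrak A_5\subset S_5$ as a normal subgroup. Then $T/G\sim(\PP^1)^4/G_5$, where $G_5$ is the stabilizer of the index $5$.
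\end{lemma}

\begin{proof}
We construct a family of curves on $Y=(\PP^1)^5/H$, with one member through a general point, each mapping birationally onto a line of $(\PP^1)^5/S_5=\PP^5$. The family will be defined over $\Q$ and stable under $PGL_2$ and $N_{S_5}(H)$.

Let $H=D_5$, and regard $\PP^1$ as a plane conic. The sides of a general inscribed pentagon touch a unique conic. By Poncelet's theorem \cite{GH}, the pentagons inscribed in the first conic and circumscribed about the second are $(x(u+i\epsilon))_{i\in\Z/5}$. Here $u$ runs over an elliptic curve $\mathcal E$, the point $\epsilon$ has order $5$, and $x$ is the quotient by $\pm1$. Their vertex sets are the fibres of $\mathcal E/\pm\to(\mathcal E/\gen\epsilon)/\pm$, so they form a line in $\PP^5$. The normalizer of $H$ only replaces $\epsilon$ by a multiple, so it preserves the family.

Let $H=\mathfrak A_5$ and $f=\prod(t-x_i)$. We look for pencils $\gen{f,g}$ whose Wronskian is a square, that is, $(g/f)'=(\sum l_i/(t-x_i))^2$. The right side has no residues exactly when $l_i\sum_{j\ne i}l_j/(x_i-x_j)=0$ for all $i$. We require all $l_i\ne0$, which means that the pencil has no base point. For general $x_i$ all principal $4\times4$ Pfaffians of the alternating matrix $(1/(x_i-x_j))$ are non-zero, as their poles show. Hence there is exactly one such pencil through $f$. All ramification indices of $g/f$ are odd, so its monodromy lies in $\mathfrak A_5$ and the line lifts to $Y$.

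In both cases let $Y\dashrightarrow\mathcal B$ be the map whose fibres are these curves. Let $\Pi\subset\PP^5$ be a hyperplane with irreducible preimage $\tilde\Pi\subset Y$. No $PGL_2$-orbit lies in $\Pi$. Therefore a general line of the family meets $\Pi$ in one point, which avoids any given proper closed $PGL_2$-stable subset. So $\tilde\Pi\dashrightarrow\mathcal B$ is birational. Apply this to the hyperplanes $\prod x_i=1$ and $\prod(1-x_i)=0$, both stable under inversion. We obtain $T/G\sim\mathcal B/G\sim\{x_5=1\}/G_5$.
\end{proof}

\section{Finite subgroups of $GL_4(\Z)$}

\begin{theorem}[{Dade \cite{Da}; see also \cite[Section 5]{Le2}}]\label{dade}
Up to conjugation, the maximal finite subgroups of $GL_4(\Z)$ are the isometry groups of the nine lattices
\[
\Z^2\perp\mathsf A_2,\ \ \mathsf A_3\perp\Z,\ \ \mathsf A_3^*\perp\Z,\ \ \Z^4,\ \ \mathsf A_4,\ \ \mathsf A_4^*,\ \ \mathsf A_2\perp\mathsf A_2,\ \ \mathsf A_2\otimes\mathsf A_2,\ \ \mathsf D_4.
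\]
\end{theorem}

\begin{prop}\label{eight}
If $G$ lies in one of the first eight groups, then either $\Q(M)^G$ is rational, or $G\simeq C_8$ and $\Q(M)^G\simeq\Q_8$.
\end{prop}

\begin{proof}
Theorem \ref{dec} covers the first three lattices and Lemma \ref{sign} the fourth. The next four groups have no element of order $8$. Write $T={\rm Spec}\,\Q[M]$.

\Case{1} $M=\mathsf A_4$ and $G\subset S_5\times\{\pm1\}$. Here $T=\Gm^5/\Gm$ is birational to the moduli space $M_{0,7}$ of the points $x_1,\dots,x_5,0,\infty$, and $-1$ interchanges the last two. The image $G'$ of $G$ in $S_5$ is faithful on $M_{0,5}$, and $K=\Q(M_{0,5})^{G'}$ is rational by Theorem \ref{tre}. Over $K$ the universal curve is a conic with a divisor of degree $5$, hence is $\PP^1$. So the generic fibre of $T/G\dashrightarrow M_{0,5}/G'$ is $\PP^1\times\PP^1$, a quadratic Weil restriction of $\PP^1$, or ${\rm Sym}^2\PP^1$. All are rational.

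\Case{2} $M=\mathsf A_4^*$, so $T=\{x_1\cdots x_5=1\}$. Define $G'$ as before. If $G'$ fixes an index, Lemma \ref{sign} applies. If its orbits are $\{1,2,3\}$ and $\{4,5\}$, then $G\supset C_3$, and Lemma \ref{sign} applies to the coordinates $p,q,x_4,x_5$ of $T/C_3$. If $G'\subset D_5$, the isomorphism $\Gm^5/\Gm\to T$ given by $x_i=w_{i+1}/w_{i-1}$ reduces us to Case 1. Otherwise $G'$ has order $20$, $60$ or $120$, and the squares in $G$ generate $D_5$ or $\mathfrak A_5$. Use Lemmas \ref{quint} and \ref{sign}.

\Case{3} $M=\mathsf A_2\perp\mathsf A_2$ and $G\subset D_6\wr C_2$. By Theorem \ref{dec} we may assume that $G$ interchanges the summands. Each factor $\Gm^3/\Gm$ of $T$ is birational to $M_{0,5}$. Move its first three points to $1,\omega,\omega^2$ and use the other two as coordinates. A $3$-cycle multiplies both coordinates by $\omega^{\pm1}$, one transposition and the Galois involution invert both, and $-1$ interchanges them. This gives coordinates $t_1,t_2;t_3,t_4$ on $T$ over $\Q(\omega)$.

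Up to conjugation $G=P\rtimes G_2$, where $G_2$ permutes the $t_i^{\pm1}$, and $P$ is trivial, the diagonal $C_3$, or $C_3^2$. The $P$-invariants are generated respectively by the $t_i$, by the $t_1t_2t_3t_4/t_i$, or by $t_1^2t_2,t_1t_2^2,t_3^2t_4,t_3t_4^2$. Lemma \ref{sign} applies each time.

\Case{4} $M=\mathsf A_2\otimes\mathsf A_2$. This lattice is spanned by the differences of the six $3\times3$ permutation matrices. So $T$ is the torus of
\[
\{x_1x_2x_3=y_1y_2y_3\}\subset\PP^5,
\]
with the evident action of $(S_3\wr C_2)\times\{\pm1\}$. Let $P$ be the normal Sylow $3$-subgroup of $G$. After conjugation, Lemma \ref{sign} applies to the following coordinates on $T/P$.
\begin{itemize}
\item If $P=1$, take $x_1/y_3,\ x_2/y_3,\ y_1/x_3,\ y_2/x_3$.
\item If $P\simeq C_3$ moves only the $x_i$, take $p/y_3,\ q/y_3,\ y_1/y_3,\ y_2/y_3$.
\item If $P=C_3^2$, take $pqp'q'/(x_1x_2x_3t)$ for $t=p,q,p',q'$, where $p',q'$ are attached to the $y_i$.
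\end{itemize}
There remains the case where $P$ shifts all indices. Then we may assume that $G$ lies in the group generated by $P$, by $-1$, by $x_i\leftrightarrow y_i$ and by $i\mapsto-i$. This group preserves or interchanges the two summands $\mathsf A_2$ spanned by the $x_i/y_{i+1}$ and by the $y_i/x_{i+1}$. So Case 3 applies.
\end{proof}

\section{A model for the group $W(F_4)$}

In Sections 4--6 we put $M=\mathsf D_4=\{a\in\Z^4:\sum a_i\text{ even}\}$, $T={\rm Spec}\,\Q[M]$, and $L=\Z^4+\Z(\frac12,\frac12,\frac12,\frac12)$. The isometry group of $M$ and of $L$ is $W=W(F_4)$, of order $1152$. The long roots are the $24$ vectors of norm $2$ in $M$, and the short roots are the $24$ vectors of norm $1$ in $L$. Each set is the union of three \emph{frames}, a frame being four mutually orthogonal pairs $\pm\rho$. Index the short frames by $\alpha\in\F_3$ and the long ones by $\beta\in\F_3$.

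The action on the frames maps $W$ onto $S_3\times S_3$. Its kernel $E$ is the extraspecial group of order $32$ generated by the even sign changes and the double transpositions. The similarity $a\mapsto(a_1+a_2,a_1-a_2,a_3+a_4,a_3-a_4)$ maps $L$ onto $M$, normalizes $W$ and $E$, and interchanges the directions of long and short roots. We may use it to replace $M$ by $L$.

Let $C$ be the conic $z_0^2+z_1^2+z_2^2=0$. The group $V=\{0,g_0,g_1,g_2\}\simeq\F_2^2$ acts on it, $g_\beta$ changing the sign of $z_\beta$. Write $C^4=C_\infty\times C^3$, with coordinates $z_{\infty\beta}$ and $z_{\alpha\beta}$, and put $\xi_{\alpha\beta}=z_{\alpha\beta}^2$, also for $\alpha=\infty$. We view $(z_{\alpha\beta})$ as a $3\times3$ matrix. Three groups act on $C^4$:
\begin{itemize}
\item $V$ acts diagonally on all four factors;
\item $\bar E=\{(u_0,u_1,u_2)\in V^3:\sum u_\alpha=0\}$ acts on $C^3$;
\item $S_3\times S_3$ permutes the row indices $\alpha\in\F_3$ and the column indices $\beta$, the latter also on $C_\infty$.
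\end{itemize}

\begin{lemma}\label{model}
There are an isomorphism $W/\{\pm1\}\simeq\bar E\rtimes(S_3\times S_3)$, taking $E/\{\pm1\}$ to $\bar E$, and an equivariant birational map $T/\{\pm1\}\dashrightarrow X:=C^4/V$.
\end{lemma}

\begin{proof}
Step 1. Let $t_\alpha$ and $\Lambda_\beta$ be the sums of $e^\rho$ over the frames $\alpha$ and $\beta$, and put $\Lambda=\sum\Lambda_\beta$. For a short frame $\alpha=\{\pm\rho_1,\dots,\pm\rho_4\}$ put $v_i=e^{\rho_i}+e^{-\rho_i}$. The three partitions of the $v_i$ into two pairs correspond to the long frames, by $v_1v_2+v_3v_4=\Lambda_\beta$. For this partition put
\[
m_{\alpha\beta}=\pm(v_1+v_2-v_3-v_4),\qquad b_\beta=4(\Lambda-\Lambda_\beta),\qquad\text{so that}\quad m_{\alpha\beta}^2=t_\alpha^2-b_\beta.
\]
The first elementary symmetric functions of the $v_i$ are $e_1=t_\alpha$, $e_2=\Lambda$ and $e_3=t_{\alpha+1}t_{\alpha+2}-4t_\alpha$, and we have $\prod_\beta m_{\alpha\beta}=\pm(e_1^3-4e_1e_2+8e_3)$. Hence $t_\alpha\prod_\beta m_{\alpha\beta}=\pm R(t_\alpha^2)$, where
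\[
R(x)=x^2-(4\Lambda+32)x+8t_0t_1t_2.
\]
Comparing the values at $x=t_\alpha^2$ and the two leading coefficients gives
\begin{equation}\label{id}
x\prod_\beta(x-b_\beta)-64\prod_\alpha(x-t_\alpha^2)=R(x)^2.
\end{equation}
So we may choose the signs such that $8\prod_\alpha m_{\alpha\beta}=R(b_\beta)$ for all $\beta$.

The group $W$ permutes the $m_{\alpha\beta}$ up to sign, and it permutes the $R(b_\beta)$. This defines a homomorphism $W\to\bar E\rtimes(S_3\times S_3)$. An element of the kernel fixes all twelve $v_i$, so it is $\pm1$. Comparing orders gives the first assertion.

\Step{2} Through the coordinates $z_{\alpha\beta}/z_{\infty\beta}$, the variety $X$ parametrizes triples of points of $\PP^2$ lying on one conic $\sum d_\beta m_\beta^2=0$ with $\sum d_\beta=0$. The rows of $(m_{\alpha\beta})$ form such a triple, with $d_\beta=b_{\beta+1}-b_{\beta+2}$. Thus we have an equivariant map $T/\{\pm1\}\dashrightarrow X$. Let $K$ be the function field of its image.

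Put $x=b_0+(b_1-b_0)x'$. The $x'$-coordinates of the points $b_\beta$ and $t_\alpha^2$ lie in $K$, and so do the ratios of the $R(b_\beta)$. So \eqref{id} takes the form
\[
\Bigl(x'+\frac{b_0}{b_1-b_0}\Bigr)f_1-\frac{64}{b_1-b_0}f_2=f_3^2,
\]
with monic $f_i\in K[x']$ and $f_1\neq f_2$. It follows that $b_0,b_1\in K$, and then that $K$ contains $t_\alpha^2$, $t_0t_1t_2$ and $\Lambda$. Since $\Q[L]^{W(D_4)}=\Q[t_0,t_1,t_2,\Lambda]$ by \cite{Bo}, these generate $\Q(M)^{W(D_4)}$. So the map is dominant and $K\supset\Q(M)^W$. As $W/\{\pm1\}$ is faithful on $X$, Galois theory gives $K=\Q(M)^{\pm1}$.
\end{proof}

We fix some terminology. The nine non-zero vectors of $\bar E$ with a zero entry are \emph{singular}; they lift to involutions of $E$. The other six lift to elements with square $-1$. For $c\in\F_3$ put
\[
U_c=\{0\}\cup\{(g_{i+c\alpha})_\alpha:i\in\F_3\}\subset V^3.
\]
Then $\bar E=U_1\oplus U_{-1}$, and the six non-singular vectors lie in $U_{\pm1}$. Orthogonality in $V^3$ refers to the sum of the non-zero alternating forms of the factors; the $U_c$ are mutually orthogonal. Regard $S_3\times S_3$ as acting on $\F_3^2$. Let $\tau$ be $(\alpha,\beta)\mapsto(-\alpha,-\beta)$, let $\sigma$ be the translation by $(1,1)$, and let $\Gamma_0$ be generated by $\tau$ and all translations.

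For $G\subset W$ let $\bar G$ be its image in $W/\{\pm1\}$, put $U=\bar G\cap\bar E$, and let $\Gamma$ be the image of $G$ in $S_3\times S_3$. The module $\bar E$ is projective over $\F_2[S_3\times S_3]$, being a tensor product of projective modules for the two factors. Consequently
\begin{equation}\label{split}
\text{if $U$ has a $\Gamma$-stable complement in $\bar E$, then $\bar G$ is conjugate to $U\rtimes\Gamma$.}
\end{equation}

\begin{lemma}\label{zero}
If $U=0$, then $T/G$ is rational.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_4$ be the standard basis of $\Z^4$, and put $y_1=x_4$, $y_2=-x_4$, $y_3=x_1+x_2+x_3$. The nine roots $x_i-y_j$ $(i,j\le3)$ span $M$, and $x_1+x_2+x_3=y_1+y_2+y_3$. A subgroup $S_3\times S_3$ of $W$ acts on these roots by permuting $i$ and $j$. Its two factors are generated by reflections in long and in short roots respectively, and it meets $E$ trivially. By \eqref{split}, $G$ is conjugate into $\pm(S_3\times S_3)$. So Case 4 of Proposition \ref{eight} applies.
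\end{proof}

\section{Reduction to a linear action}

Let $\varpi\in W$ be the lift of $\sigma$ of order $3$, and let $N$ be the normalizer of $\gen\varpi$. Then $\bar N=U_1\rtimes\Gamma_0$ and $\bar N/\gen\sigma\simeq S_4$. The construction below was suggested by Mukai's description of Fano threefolds of genus $12$ as varieties of twisted cubics (see \cite{Sc}), but it does not use that theory.

\begin{theorem}\label{cubic}
The group $N/\gen\varpi$ has a faithful $4$-dimensional representation $\mathcal L$ over $\Q$ such that $\Q(M)^G\simeq\Q(\mathcal L)^{G}$ whenever $\gen{-1,\varpi}\subset G\subset N$.
\end{theorem}

\begin{proof}
We have $T/\gen{-1,\varpi}\sim C^4/A$, where $A=V\rtimes\gen\sigma\simeq\mathfrak A_4$. In Steps 1--3 we work over $\bar\Q$.

\Step{1} Write $C=\PP(S)$ with $\dim S=2$. The action of $A$ on $C_\infty$ lifts to the binary tetrahedral group $\tilde A\subset SL(S)$. Let $\Omega\in\tilde A$ be the lift of $\sigma$ of order $3$. The action on $C^3\subset\PP(S^{\otimes3})$ lifts to a representation of $\tilde A$ on $S^{\otimes3}$. In it the quaternion subgroup acts diagonally, and $\Omega$ acts by $\Omega^{\otimes3}$ followed by a cyclic permutation, hence with trace $2$.

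The irreducible representations of $\tilde A$ which are non-trivial on the centre are $S$ and its twists $S',S''$ by the cubic characters. The traces of $\Omega$ on them are $-1,-\omega,-\omega^2$. Therefore
\begin{equation}\label{decomp}
S^{\otimes3}\simeq S'^{\oplus2}\oplus S''^{\oplus2},\qquad{\rm Sym}^3S\simeq S'\oplus S''.
\end{equation}
Neither $S'$ nor $S''$ contains a non-zero cube, because each $A$-orbit in $\PP(S)$ has at least four points. Put
\[
\mathcal W={\rm Hom}_{\tilde A}(S^{\otimes3},{\rm Sym}^3S)=\mathcal W'\oplus\mathcal W'',
\]
a sum of two planes. For $z=s_0\otimes s_1\otimes s_2$, evaluation at $z$ is a non-zero linear map
\[
F_z=F'_z\oplus F''_z:\mathcal W'\oplus\mathcal W''\to S'\oplus S''.
\]
We will see that $F_z$ is invertible for general $z$. Then
\[
\pi:C^4/A\dashrightarrow\PP(\mathcal W),\qquad(s,z)\mapsto F_z^{-1}(s^3)
\]
is defined.

\Step{2} Let $e_\pm\in S$ be eigenvectors of $\Omega$ forming a basis. We show that $\pi$ maps the divisor $s=e_+$ birationally onto $\PP(\mathcal W)$.

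In the variables $\Omega^{-\alpha}s_\alpha$, the element $\sigma$ acts as a plain cyclic permutation. For general $z$ we may scale them so that $\Omega^{-\alpha}s_\alpha=\omega^\alpha p+\omega^{-\alpha}q$, with $p,q\in S$ unique up to a common factor. The $\sigma$-invariant component of $z$ is $p^{\otimes3}+q^{\otimes3}$. The other two eigenspaces of $\sigma$ in $S^{\otimes3}$ are copies of the vector space $S$, and the components of $z$ in them are $\det(p,q)\,p$ and $\det(p,q)\,q$.

By \eqref{decomp}, each of these two eigenspaces lies in one isotypic component. So the two parts of $\varphi\in\mathcal W$ are given by their restrictions to these eigenspaces, which are arbitrary linear forms $w',w''$ on $S$. The coefficient of $e_-^3$ in $\varphi(x^{\otimes3})$ is a cubic form $\kappa'_{w'}(x)+\kappa''_{w''}(x)$. Both $w'\mapsto\kappa'_{w'}$ and $w''\mapsto\kappa''_{w''}$ are injective, since $e_+^3$ lies in neither $S'$ nor $S''$.

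Identify $S$ with its dual by the determinant. Then $\varphi(z)$ is a multiple of $e_+^3$ if and only if
\[
w'=\lambda p,\quad w''=\mu q,\quad
\lambda\bigl(\kappa'_p(p)+\kappa'_p(q)\bigr)+\mu\bigl(\kappa''_q(p)+\kappa''_q(q)\bigr)=0
\]
for some $\lambda,\mu$. For general $z$ the solutions form a line contained in neither $\mathcal W'$ nor $\mathcal W''$. This line contains $\ker F'_z\oplus\ker F''_z$, so $F_z$ is invertible.

The line determines the directions of $p$ and $q$. For the point $z$ given by $(p,tq)$, the condition on $(w',w'')=(\lambda p,\mu q)$ reads
\[
\lambda\bigl(\kappa'_p(p)+t^3\kappa'_p(q)\bigr)+\mu\bigl(\kappa''_q(p)+t^3\kappa''_q(q)\bigr)=0.
\]
By the injectivity above, $\kappa'_p(q)\kappa''_q(p)$ is not the product of a form in $p$ and a form in $q$. In particular it differs from $\kappa'_p(p)\kappa''_q(q)$. So $(\lambda:\mu)$ determines $t^3$, and hence $z$ up to $\sigma$. This proves the claim. Thus $\pi$ is dominant, and its generic fibre is geometrically irreducible because it has a smooth rational point.

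\Step{3} For general $\varphi$ let $D\subset C^3$ be the subscheme on which the Hessian of the cubic $\varphi(z)$ vanishes, that is, on which $\varphi(z)$ is a cube. The part of $D$ where $F_z$ is invertible is a smooth curve, and its quotient by $A$ is open in the fibre of $\pi$. We claim that the rest of $D$ is finite.

First, the locus ${\rm rank}\,F_z\le2$ contains no surface. By \eqref{decomp}, an $A$-stable surface in $C^3$ has degree $(n,n,n)$ with $n\ge2$, so $F'$ or $F''$ cannot vanish on it. Nor can both $\det F'$ and $\det F''$ vanish on it, since they have degree $(2,2,2)$ and transform by different characters.

Next, the set of $\varphi\in\PP(\mathcal W)$ with $z\in D$ has dimension at most $1$ if $F_z$ has rank $3$ or $4$. It has dimension at most $2$ if the rank is $2$, and also if the rank is $1$, since the image of $F_z$ then contains no non-zero cube. A dimension count proves the claim. We also see that a general $D$ avoids any given finite set. In particular $V$ acts freely on $D$.

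So $D$ has the expected codimension. The Hilbert--Burch resolution of the twisted cubic therefore pulls back to an $\tilde A$-equivariant exact sequence
\[
0\to S\otimes\mathcal O(-3)\to{\rm Sym}^2S\otimes\mathcal O(-2)\to\mathcal O\to\mathcal O_D\to0,
\]
where $\mathcal O(n)=\mathcal O(n,n,n)$. Thus $D$ is a reduced curve of degree $3\cdot6=18$. Since $H^1(\mathcal O)$ and $H^2(\mathcal O(-2))$ vanish,
\[
H^1(\mathcal O_D)\subset S\otimes H^3(\mathcal O(-3))\simeq S\otimes S^{\otimes3}.
\]
By \eqref{decomp} this space has no invariants. Hence $H^1(D/A,\mathcal O)=0$, and $D/A$ is a smooth rational curve.

The divisor $\prod z_{\alpha\beta}=0$ of $C^3$ has degree $(6,6,6)$, so it cuts out a divisor of degree $108$ on $D$. This descends to a divisor of degree $27$ on $D/V$, which we push forward to $D/A$.

\Step{4} The group $N$ and the Galois group of $\Q$ normalize $A$. They also respect its lifts in Step 1, since twisting by a non-trivial character of $A$ changes both representations in \eqref{decomp}. So $\pi$ descends to an $N$-equivariant map from $T$ to a $\Q$-form of $\PP(\mathcal W)$. This form is $\PP^3$, as $T(\Q)$ is dense. The lifts of two generators of $U_1$ anticommute on $\mathcal W$, so $\bar N/\gen\sigma\simeq S_4$ is faithful on $\PP^3$. By Step 3, the generic fibre of $T/G\dashrightarrow\PP^3/G$ is a conic with a divisor of odd degree. Hence
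\[
T/G\sim(\PP^3/G)\times\PP^1.
\]

The map $T\dashrightarrow\PP^3$ is given by a $4$-dimensional space $\mathcal L\subset\Q[M]$ without common factor, unique up to a monomial. For $g\in N$ we therefore have $g\mathcal L=e^{m(g)}\mathcal L$ for a unique $m(g)\in M$. Then $f\mapsto e^{-m(g)}g(f)$ is a linear action of $N$ on $\mathcal L$ inducing the action on $\PP^3$. The element $\varpi$ acts by a rational scalar of order dividing $3$, so trivially. The element $-1$ is the commutator of lifts of two generators of $U_1$, so it acts by $-1$. Thus $N/\gen\varpi$ is faithful on $\mathcal L$. Finally $\Q(\mathcal L)^G=\Q(\PP^3)^G(t)$ by Lemma \ref{aff}.
\end{proof}

\section{Some groups of signed permutations}

In this section $G\subset W(B_4)\subset W$ contains no reflection and fixes no non-zero vector. We have $T=\Gm^4/\gen{(-1,-1,-1,-1)}$. In the coordinates $y_i=(1-x_i)/(1+x_i)$, the group $W(B_4)$ acts linearly and $T\sim(\PP^1)^4/\gen\iota$, where $\iota$ inverts all the $y_i$.

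In $W(B_2)$ let $a={\rm diag}(-1,1)$, let $b$ be the transposition, and put $r=ab$. The same letters denote their classes modulo $\pm1$. The invariants of $-1$ in $\Q(y_1,y_2)$ are generated by $p=y_1y_2$ and $q=y_1/y_2$, and
\[
a:(p,q)\mapsto(-p,-q),\qquad b:(p,q)\mapsto(p,1/q),\qquad\iota:(p,q)\mapsto(1/p,1/q).
\]
Define $p',q'$ in the same way from $y_3,y_4$. Every involution of $E$ other than $-1$ is conjugate in $W$ to $s=(-1,1)\in W(B_2)^2$, and the centralizer of $s$ is $W(B_2)^2$.

Suppose that a Galois group acts on a variable by $t\mapsto\chi t^{\psi}$, with characters $\chi,\psi$ of order at most $2$. Identify these characters with square classes of the fixed field. The relation $(t+1/t)^2-(t-1/t)^2=4$ shows that
\begin{equation}\label{class}
\text{the twisted $t$-line is the conic with class }(\chi,\psi).
\end{equation}

\begin{lemma}\label{cent}
Let $s\in G\subset W(B_2)^2$, and assume that $-1\in G$ or $G\cap E=\gen s$. Then $T/G$ is rational, unless $G$ is conjugate to $G_0=\gen{(b,-1),(a,b)}\simeq D_4$.
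\end{lemma}

\begin{proof}
If $-1\in G$, put $G'=G/\gen{s,-1}$ and $(t,t')=(p',q')$.

If $G\cap E=\gen s$, put $G'=G/\gen s$ and $(t,t')=(y_3,y_4)$. This $G'$ embeds in $W/E$, so it is elementary abelian of order at most $4$. Its second projection fixes no vector, so it is $\gen{-1}$, $\gen{-1,a}$ or $\gen{-1,b}$. In the last case $G'$ is the graph of a homomorphism $\phi:\gen{-1,b}\to\{1,a,b,r\}$. This $\phi$ is injective, as $G$ contains neither $-1$ nor a reflection, and $\phi(\pm b)\ne b$, as $G\cap E=\gen s$. So $G$ is conjugate to $G_0$, and we discard this case.

Now $T/G\sim(\PP^1)^4/H$, where $H=G'\times\gen\iota$ acts on each of $p,q,t,t'$ as in \eqref{class}.

\Case{1} $(r,1)\in G'$. This element generates the kernel of $H$ on $\Q(t,t')$. Its invariants in $\Q(p,q)$ are generated by
\[
x=\tfrac12(q+\tfrac1q)(p+\tfrac1p),\quad y=\tfrac12(q+\tfrac1q)(p-\tfrac1p),\quad z=q-\tfrac1q,\qquad x^2-y^2=z^2+4.
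\]
The group $H$ acts linearly on this quadric and fixes the point $(2,0,0)$. So $T/G$ is rational over $\Q(t,t')^H$, which is rational by Theorem \ref{low}. If $-1\in G$, the case $(1,r)\in G'$ is symmetric. In all other cases both projections of $G'$ are injective.

\Case{2} $|G'|\le2$. A variable with $\chi=1$ becomes linear after the substitution $t\mapsto(1-t)/(1+t)$. There are only two possible actions with $\chi\ne1$, and \eqref{mob} applies to two variables with the same action. So Lemma \ref{aff} reduces us to a monomial action in at most two variables.

\Case{3} $|G'|=4$. Then $H$ is faithful on $\Q(p,q)$, with fixed field $\Q(A,\lambda)$, where $A=(p+1/p)^2$ and $\lambda=(q+1/q)/(p+1/p)$. The square classes dual to $a,b,\iota$ are
\[
A,\qquad B=(4-A)(4-\lambda^2A),\qquad I=1-4/A.
\]
Replace $\lambda$ by $\mu=(4+\lambda A)/(2+2\lambda)$; then $B=\mu^2-A$ modulo squares. Applying \eqref{class} to $p$ and $q$ gives $(A,I)=(A,B)=0$.

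Over $\Q(A,\mu)$ the variety $T/G$ is a product of two conics. If $-1\notin G$, each has class $0$ or $(B,I)$. If $-1\in G$, the classes are $(A',I)$ and $(A',IB')$ for a basis $A',B'$ of $\gen{A,B}$. Over the function field of the first conic, the second has class $(A',B')$. Interchanging the two factors $W(B_2)$ if necessary, we may exclude the basis $A'=AB$, $B'=A$. The other five bases give the pairs of classes
\[
\{0,0\},\quad\{0,(A,-1)\},\quad\{(B,I),0\},\quad\{(B,I),(B,-1)\}.
\]

The equation $u^2+v^2=A$ is linear in $A$. The equation $x^2-Iy^2=\mu^2-A$ is linear in $x+\mu$ for fixed $x-\mu$. So only the last pair remains, with equations
\[
x^2-(1-4/A)y^2=\mu^2-A=u^2+v^2.
\]
Put $(x,y,u,v)=\mu(x_1,y_1,u_1,v_1)$ and $n=u_1^2+v_1^2$. Eliminate $A=\mu^2(1-n)$, and replace $\mu$ by $w=2y_1/\mu$. We are left with
\[
w^2=(1-n)(n-x_1^2+y_1^2),
\]
which is linear in $x_1+y_1$ for fixed $x_1-y_1$.
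\end{proof}

\begin{lemma}\label{modular}
Suppose that $G\supset\gen{s,-1}$ and that $G/\gen{s,-1}$ is generated by
\[
g:(p,q,p',q')\mapsto(p',q',-p,-1/q).
\]
Then $T/G$ is rational.
\end{lemma}

\begin{proof}
Put $A=(p+1/p)^2$, $e=(p'+1/p')/(p+1/p)$ and $f=(p'-1/p')/(p-1/p)$. Then $A=4(1-f^2)/(e^2-f^2)$, and the fixed field of $\gen{g^2,\iota}$ in $\Q(p,p')$ is $K'=\Q(e,f)$. On it $g$ acts by $e\mapsto-1/e$, $f\mapsto-1/f$. The invariants
\[
m=\frac{1-ef}{e+f},\qquad n=\frac{1+ef}{e-f}
\]
satisfy $(m+n)(e^2-1)+2(mn-1)e=0$ and $A(1+e^2)=4(1+mn)$. So the fixed field of $g$ in $K'$ is $K=\Q(m,n)$, and $K'=K(\sqrt d)$ with $d=(1+m^2)(1+n^2)$.

Let $I$ be the square class of $K'$ dual to $\iota$. By \eqref{class} we have $(A,I)=0$, and the twisted $q$-line over $K'$ has class $(A,AI)=(A,-1)=(1+mn,-1)$. Its Weil restriction to $K$ is birational to $T/G$. That Weil restriction is the quadric surface with discriminant $d$ and with this even Clifford algebra \cite[\S15.B]{KMRT}, namely
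\[
x^2+y^2=(1+mn)(z^2+d).
\]
Put $\lambda=(1+mn)/(1+m^2)$ and $h=mz/(1+m^2)$. The right side becomes
\[
m^{-2}(1+m^2)^3\,\lambda\,\bigl((\lambda-1)^2+h^2+\lambda^2m^2\bigr).
\]
Factors which are sums of two squares can be absorbed in $x,y$. With $u=h/(\lambda-1)$ and $v=\lambda m/(\lambda-1)$ we obtain $x^2+y^2=\lambda(1+u^2+v^2)$, which is linear in $\lambda$.
\end{proof}

Let $J$ be the four-group of even sign changes of the first three coordinates. Its normalizer in $W$ is $W(B_3)\times\gen\rho$, where $\rho={\rm diag}(1,1,1,-1)$.

\begin{lemma}\label{four}
Let $J\subset G\subset W(B_3)\times\gen\rho$. Then $\Q(L)^G$ is rational. If $-1\notin G$, so is $\Q(M)^G$.
\end{lemma}

\begin{proof}
We have $G/J\subset S_3\times\gen{c,\rho}$, where $c=-\rho$. Put $\pi=(12)$. The cosets of $c$, $\rho$ and $\pi$ contain reflections, and $G$ fixes no vector. So up to conjugation $G/J$ is $H$ or $C_3\rtimes H$, where $H$ is one of
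\[
\gen{\pi\rho},\qquad\gen{\pi c\rho},\qquad\gen{c\rho},\qquad\gen{c\rho,\pi\rho}.
\]

\Step{1} We have $\Q(L)=\Q(y_1,y_2,y_3,Y)$, where $Y=\sqrt{x_1x_2x_3x_4}\,\prod_{i\le3}(1+y_i)$ is fixed by $W(B_3)$. Put $Y'=\rho Y$, $u_i=y_i^2$ and $z=y_1y_2y_3$. These elements generate $\Q(L)^J$, and
\[
z^2=u_1u_2u_3,\qquad YY'=(1-u_1)(1-u_2)(1-u_3).
\]
If $3\nmid|G|$, let $\Sigma$ be the $(u_1,u_2)$-plane. If $3\mid|G|$, divide by $C_3$ and let $\Sigma=\Theta$, using the pencil \eqref{pencil} of $(u_1,u_2,u_3)$. In both cases the generic fibre over $\Sigma$ is a quadric $YY'=A+Bz^2$, with $A,B\in\Q(\Sigma)^\times$. The surfaces $\Sigma$ and $\Sigma/\gen\pi$ are rational.

The quadric has the point $z=u_3=0$, $Y=1-u_1$, $Y'=1-u_2$; when $\Sigma=\Theta$ this means $u_1=\gamma(0)$ and $u_2=\gamma^2(0)$. The point is invariant under $\pi\rho$ and $\pi c\rho$, which settles the first two groups $H$. The invariants of $c\rho$ are generated over $\Q(\Sigma)$ by $Y+Y'$, $(Y-Y')/z$ and $z^2$, and the equation is linear in $z^2$. With Lemma \ref{aff} this settles the other two.

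\Step{2} The $J$-invariants of $\Q(y_1,\dots,y_4)$ are generated by $y_4$ and $n_i=y_1y_2y_3/y_i^2$ $(i\le3)$. Put $b=1$ if $H=\gen{\pi\rho}$, and $b=y_4$ if $H=\gen{\pi c\rho}$. By \eqref{mob}, each element of $G\times\gen\iota$ acts on the $h_i=1/(n_i-b)$ by a permutation and a common affine substitution over $\Q(y_4)$. Apply Lemma \ref{aff} to $h_1$ and then to $h_1-h_3$. There remains an action on $\PP^1\times\PP^1$, with coordinates $y_4$ and $(h_1-h_2)/(h_1-h_3)$. Theorem \ref{tre} applies to it.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{prop}\label{F4}
Let $G\subset W$. Then at least one of the following holds.

{\rm(i)} $T/G$ is rational.

{\rm(ii)} $G\simeq C_8$ or $C_3\rtimes C_8$, and $\Q(M)^G\simeq\Q_8$.

{\rm(iii)} $G$ is conjugate to $G_0$, or to the preimage of $U_1\rtimes\Gamma$ with $\Gamma=1$, $\gen\tau$, $\gen{\sigma'}$ or $\gen{\sigma',\tau}$. Here $\sigma'$ is the translation by $(1,-1)$.
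\end{prop}

\begin{proof}
By Lemmas \ref{refl} and \ref{zero} and Theorem \ref{low}, we may assume that $G$ contains no reflection, that it fixes no non-zero vector, and that $U\ne0$.

Suppose that $-1\notin G$. Then all non-zero vectors of $U$ are singular, so $G\cap E$ has order $2$ or $4$. For order $2$, use Lemma \ref{cent}. The six totally singular planes of $\bar E$ form two orbits, and the lifts of such a plane not containing $-1$ are conjugate under $E$. So there are two classes of four-groups to consider. One is that of $J$, which fixes a short root. The other is that of its image under the similarity $L\to M$, which fixes a long root. Lemma \ref{four} covers both.

From now on $-1\in G$, so $T/G\sim X/\bar G$. Put $v=(g_0,g_1,g_2)$; its stabilizer in $S_3\times S_3$ is $\gen{\sigma,\tau}$. Up to conjugation, the following cases exhaust the possibilities.
\begin{itemize}
\item If $\dim U=1$, we are in Case 4 or 6.
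\item If $\dim U=2$, then $U$ contains $3$, $2$, $1$ or $0$ singular vectors, and we are in Case 1 or 4, Case 5, Case 4, or Case 7 respectively.
\item If $\dim U=3$, then $U$ is orthogonal to $(0,g_0,g_0)$ or to $v$, and we are in Case 1 or 2.
\item If $U=\bar E$, then $\Gamma$ fixes a row, lies in $\gen{\sigma,\tau}$, or contains the translation $(1,0)$. These are Cases 1, 2 and 3.
\end{itemize}

\Case{1} $U\supset\{(0,g,g):g\in V\}$ and $\Gamma$ fixes the row $0$. The quotient of $X$ by this plane is $(C^2/V)\times(C^2/V)$. It is birational to $\PP^2\times\PP^2$, with coordinates $(z_{0\beta}/z_{\infty\beta})_\beta$ and $(z_{1\beta}/z_{2\beta})_\beta$. The remaining group acts on the first factor through a linear representation, and on the second faithfully and monomially. Apply Lemma \ref{aff} and Theorem \ref{low}.

\medskip
For the next two cases put $w_\beta=z_{\infty\beta}/(z_{0\beta}z_{1\beta}z_{2\beta})$. Then $X/\bar E$ is the variety
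\begin{equation}\label{XE}
\sum_\beta w_\beta^2\,\xi_{0\beta}\xi_{1\beta}\xi_{2\beta}=0\quad\text{in }\PP^2\times(\PP^1)^3,
\end{equation}
where each $\PP^1$ is a line $\sum_\beta\xi_{\alpha\beta}=0$. The three terms of \eqref{XE} are the $\xi_{\infty\beta}$.

\Case{2} $U\supset v^\perp$ and $\Gamma\subset\gen{\sigma,\tau}$. The function field $F$ of $X/v^\perp$ arises from that of \eqref{XE} by adjoining $\kappa=\prod_\alpha z_{\alpha,\alpha+1}/z_{\alpha,\alpha-1}$. Put
\[
r_\alpha=\xi_{\alpha,\alpha+1}/\xi_{\alpha,\alpha-1},\qquad
n_\alpha=\frac{\kappa\,w_{\alpha-1}}{r_\alpha w_{\alpha+1}},\qquad\text{so that}\quad r_0r_1r_2=\kappa^2,\quad n_0n_1n_2=\kappa.
\]
We claim that $F$ equals the field $F_0$ generated by the $n_\alpha$ and the ratios of the $\xi_{\infty\beta}$.

Adjoin $\theta=\kappa^{1/3}$ and write $r_\alpha=\theta^2c_{\alpha+1}/c_{\alpha-1}$. Then the $\xi_{\infty\beta}$ are proportional to $(c_\beta w_\beta)^2(c_{\beta-1}+\theta^2c_{\beta+1})$, and $n_\alpha=\theta\,c_{\alpha-1}w_{\alpha-1}/(c_{\alpha+1}w_{\alpha+1})$. So $F_0(\theta)$ contains in turn the ratios of the $c_\beta w_\beta$, of the $c_{\beta-1}+\theta^2c_{\beta+1}$, and of the $c_\beta$. Thus $F_0(\theta)=F(\theta)$. Since $\kappa$ is not a cube in $F$, we get $F_0=F$.

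The group $\bar E/v^\perp$ negates all the $n_\alpha$, the element $\sigma$ permutes them, and $\tau n_\alpha=1/n_{-\alpha}$. By Lemma \ref{aff} it suffices to treat $\Q(n_0,n_1,n_2)$. If $U=\bar E$, or if no sign occurs, the resulting action is purely monomial. Otherwise the group is $C_2$ or $S_3$, with an involution $n_\alpha\mapsto-1/n_{-\alpha}$. For $C_2$ apply Lemma \ref{aff} to $n_1$ and $1/n_2$. The other possibilities are covered by Theorem \ref{low}.

\Case{3} $U=\bar E$ and $\Gamma$ contains the translation $(1,0)$. Equation \eqref{XE} is linear in the binary cubic whose roots are the three rows. By \eqref{pencil}, its quotient by the cyclic permutation of the rows is birational to $\Theta\times\PP^2$. The remaining group acts linearly on $\PP^2$, and faithfully on $\Theta$ by inversion and conjugations. Apply Lemma \ref{aff} and Theorem \ref{tre}.

\Case{4} $U=\bar E\cap\gen{g_0}^3$, or $\dim U\le2$ and $U$ contains exactly one singular vector.

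Consider the first possibility. The even sign changes of $\Z^4$ fix the four functions $v_i$ of a short frame, so they give the plane of Case 1. Hence, after replacing $M$ by $L$, our $G\cap E$ is the group of even sign changes, and $G\subset W(B_4)$. As $G$ has no reflection, $\Gamma$ embeds in $S_4$. If $3\mid|\Gamma|$, then $\Gamma$ is $C_3$ or $S_3$ and fixes a coordinate, so Lemma \ref{four} applies. Otherwise $\Gamma$ is elementary abelian. It is not the normal four-group of $S_4$, since $E$ has index $2$ in the preimage of that group. So $\Gamma$ preserves a pair of coordinates, and $G$ centralizes the corresponding sign change. Lemma \ref{cent} applies.

In the second possibility we may assume that $\gen{s,-1}$ is normal in $G$. Then $G'=G/\gen{s,-1}$ lies in $\{1,a,b,r\}\wr C_2$. The image $E'$ of $E$ is generated by the pairs $(x,x)$ and the interchange $j$, and $G'\cap E'\subset\gen{(r,r)}$. By Lemma \ref{cent} we may assume that $G'$ contains an element $g=(x,x')j$. Since $g\notin E'$ and $g^2=(xx',xx')$, we have $xx'=r$.

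Let $(y,y')\in G'$. If $yy'=r$, then $(y,y')g\in E'$, which is impossible. If $yy'\in\{a,b\}$, then $(y,y')$ or $(y,y')g^2$ is the class of a reflection. Hence $y=y'$ and $G'=\gen g$. After conjugation Lemma \ref{modular} applies.

\Case{5} $U=\gen{(g_1,g_1,0),(g_2,0,g_2)}$. Here $\Gamma\subset\gen\tau$, and $\bar G=U\rtimes\Gamma$ by \eqref{split} applied to $\bar E=U\oplus U^\perp$. Normalize $z_{\alpha0}=1$ on all four factors. The functions
\[
f_1=z_{11}/z_{01},\quad f_2=z_{12}/z_{\infty2},\quad f_3=z_{22}/z_{02},\quad f_4=z_{21}/z_{\infty1}
\]
are invariant under $V\times U$, and
\[
1+\xi_{01}f_1^2+\xi_{\infty2}f_2^2=1+\xi_{02}f_3^2+\xi_{\infty1}f_4^2=0,\qquad
\xi_{01}+\xi_{02}=\xi_{\infty1}+\xi_{\infty2}=-1.
\]
These linear equations express the four $\xi$'s in terms of the $f_i$. So $\Q(C^4)$ has degree at most $16$ over $\Q(f_1,\dots,f_4)$, which is therefore the function field of $X/U$. As $\tau$ permutes the $f_i$, the quotient is rational.

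\Case{6} $U=\gen v$, so $\Gamma\subset\gen{\sigma,\tau}$. If $3\mid|\Gamma|$, the Sylow $3$-subgroup of $G$ is normal, and we may take it to be $\gen\varpi$. By Theorems \ref{cubic} and \ref{lin}, $T/G$ is rational unless $G/\gen\varpi\simeq C_8$. In that event (ii) holds, since $C_8$ has only one faithful rational representation of dimension $4$.

If $\bar G\simeq C_4$, then $G\simeq C_8$ and $M\simeq\Z[\zeta_8]$, so (ii) holds by Lemma \ref{sign}.

Otherwise $\bar G$ is conjugate into $\gen{v,\tau}$, by \eqref{split}. A lift $i$ of $v$ commutes with $\varpi$, and $i^2=-1$. A rational plane cannot carry commuting elements of orders $3$ and $4$, so $M\simeq\Z[i,\omega]$ with $\varpi$ acting as $\omega$. By the proof of Lemma \ref{zero}, $\tau$ lifts to the product of the reflections in two orthogonal roots of different lengths. This involution inverts $\varpi$. It cannot commute with $i$, which would then interchange the two root lines; so it inverts $i$. Thus it acts by $x\mapsto\epsilon\bar x$ with $\epsilon$ a root of unity. Conjugating by a power of $\varpi$, we may assume $\epsilon^4=1$. Then $G$ permutes the basis $\omega,\omega^2,i\omega,i\omega^2$ up to sign, and Lemma \ref{sign} applies.

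\Case{7} $U=U_1$. Here $\Gamma\subset\Gamma_0$ and $\bar G=U_1\rtimes\Gamma$. If $\sigma\in\Gamma$, then $T/G$ is rational by Theorems \ref{cubic} and \ref{lin}. Apart from (iii), there remain the groups $\Gamma_t=\gen t$ and $\Gamma_t=\gen{t,\tau}$ for the translations $t=(0,1)$ and $t=(1,0)$. Fix one of these two meanings of $\Gamma_t$. We show that $T/G$ is birational to the quotient belonging to $\Gamma_{(1,1)}$.

Put $B=C^3/(U_0+U_1)$ and $P_{c,i}=\prod_\alpha z_{\alpha,i+c\alpha}$. The group $U_c$ acts on the point $(P_{c,i})_i\in\PP^2$ by sign changes, and it fixes the two points with other values of $c$. A translation $(a,b)$ shifts the index $i$ by $b-ca$, and $\tau$ negates it. For $c=0,1$ let $\delta_c$ be the Brauer class on $B/\Gamma_t$ of the conic
\[
\sum_iP_{c,i}^2\,w_i^2=0,
\]
where $\Gamma_t$ permutes the indices. Projection to $C^3$ shows that $T/G$ is birational to the conic bundle with class $\delta_0$. We use two symmetries of $B$, both commuting with $\tau$.

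The first is the relabelling $\varepsilon:(\alpha,\beta)\mapsto(-\alpha,\beta-\alpha)$. It interchanges $\delta_0$ and $\delta_1$, normalizes $\Gamma_{(0,1)}$, and interchanges $\Gamma_{(1,0)}$ and $\Gamma_{(1,1)}$.

For the second put $X_i=P_{0,i}^2$ and $y_i=P_{-1,i}$. Then
\begin{equation}\label{XY}
\textstyle\sum X_i=\sum y_i^2,\qquad\prod X_i=\prod y_i^2;
\end{equation}
the first identity follows on writing $\xi_{\alpha\beta}=\omega^\beta p_\alpha+\omega^{-\beta}q_\alpha$. With $\rho_i=\xi_{1,i-1}/\xi_{2,i}$ we have $X_i/y_i^2=\rho_{i+1}/\rho_i$. The point $(\rho_i)\in\PP^2$ determines rows $1$ and $2$ of $(\xi_{\alpha\beta})$ by linear equations, and then $y$ determines row $0$. So $B$ is birational to the irreducible threefold \eqref{XY} in $\PP(2,2,2,1,1,1)$. Let $\eta$ be its involution $y_1\leftrightarrow y_2$. It interchanges $\Gamma_{(0,1)}$ and $\Gamma_{(1,1)}$, and it preserves $\delta_0$.

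We claim that $\eta$ preserves $\delta_1$ too. Put $\mathcal G=(U_0+U_1)\rtimes\Gamma_0$. The class $\delta_c$ comes from the class
\[
d_c\in H^2\bigl({\rm Gal}(\bar\Q/\Q)\times\mathcal G,\ \bar\Q^\times\bigr)
\]
of an action of $\mathcal G$ on $C$ by signed permutations. Let $d$ be the class of the form of $\PP(S^{\otimes3})$ which contains $C^3$. Because of this inclusion, $d$ vanishes over the function field of $B/\Gamma_t$.

The class $d+d_0+d_1$ is killed by $2$. Its commutator pairing on $U_0+U_1$ is trivial, since $U_0\perp U_1$. Now $H^2(\Gamma_0,\bar\Q^\times)$ has odd order, as $\Gamma_0$ has cyclic Sylow $2$-subgroups. Also $H^1(\Gamma_0,(U_0+U_1)^*)=0$, as the normal subgroup $\gen{(0,1)}$ has no fixed vector. By the Hochschild--Serre spectral sequence, $d+d_0+d_1$ vanishes in $H^2(\mathcal G,\bar\Q^\times)$. Since $\mathcal G^{\rm ab}\simeq\gen\tau$, it is then inflated from ${\rm Gal}(\bar\Q/\Q)\times\gen\tau$. So $\delta_0+\delta_1$ is the sum of a constant class and a symbol $(e,f)$, where $e\in\Q^\times$ and $\sqrt f$ defines the cover $B/\gen t\to B/\Gamma_t$. Such a class is preserved by $\eta$, and the claim follows.

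Applying $\varepsilon,\eta,\varepsilon,\eta$ in turn, we get birational equivalences of conic bundles
\[
(\Gamma_{(1,0)},\delta_0)\sim(\Gamma_{(1,1)},\delta_1)\sim(\Gamma_{(0,1)},\delta_1)\sim(\Gamma_{(0,1)},\delta_0)\sim(\Gamma_{(1,1)},\delta_0).
\]
The last one is rational, hence so are the first and the fourth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that one of $-1,2,-2$ is a square in $k$. Then $x^4+1$ is a product of two quadratics over $k$. So the representation defining $k_8$ is a sum of two faithful planes, and $k_8$ is $k$-rational by Lemma \ref{aff} and L\"uroth's theorem. Otherwise $k(\zeta_8)/k$ is not cyclic. Then the fixed field of the regular representation of $C_8$ is not retract $k$-rational, by results of Voskresenskii and Saltman (see \cite{Sa,Ka}). By Lemma \ref{aff} that field is stably isomorphic to $k_8$.

By Theorem \ref{dade} and Propositions \ref{eight} and \ref{F4}, every finite $G\subset GL_4(\Z)$ satisfies one of (i), (ii), (iii). In cases (i) and (ii) the fixed field is rational over an algebraically closed field. Case (iii) comprises at most five classes, so these are exactly the classes of Theorem \ref{five}. This gives (1), since retract rationality over $k$ would imply it over $\bar k$.

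The groups $C_8$ and $C_3\rtimes C_8$ each form one class \cite{BBNWZ}, and both occur in Case 6 above. This gives (2). Every other group satisfies (i), and extending scalars from $\Q$ to $k$ gives (3).
\end{proof}

\section{Some lattices of rank 5}

Sums of lattices of ranks $3$ and $2$ were studied in \cite{HKK} and \cite{HKi}. Theorem \ref{main} settles the other type of decomposition.

\begin{theorem}
Let ${\rm char}\,k=0$, and let $G\subset GL_5(\Z)$ be finite with lattice $M$.

{\rm(1)} Suppose that $M=M_1\oplus M_2$ with ${\rm rank}\,M_1=4$, and let $G_1$ be the image of $G$ in $GL(M_1)$. Then $k(M)^G$ is $k$-rational, except when $G_1$ is as in Theorem \ref{five}, or when $G_1\simeq C_8$ or $C_3\rtimes C_8$ and $[k(\zeta_8):k]=4$. In the exceptional cases it is not retract $k$-rational.

{\rm(2)} If $M^G\ne0$ or $G$ contains a reflection, then $k(M)^G$ is $k$-rational if and only if it is retract $k$-rational.
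\end{theorem}

\begin{proof}
In (1), write $k(M_2)=k(x)$ and apply Lemma \ref{aff} to $(1-x)/(1+x)$. This gives $k(M)^G=k(M_1)^{G_1}(t)$. In (2), Lemma \ref{refl} gives an isomorphism of the same form. Adjoining $t$ does not affect retract rationality, so both assertions follow from Theorem \ref{main}.
\end{proof}

\end{document}
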